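\documentclass[12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\let\phi=\varphi

\title{\bf All conservation laws in the Lax coverings\\
of the nonresonant $ABC$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand the Lax pair of the $ABC$ equation
$Au_tu_{xy}+Bu_xu_{ty}+Cu_yu_{tx}=0$, $ABC(A+B+C)\neq0$, at its three singular
points. If none of $2A$, $2B$, $2C$ is a positive integer multiple of $A+B+C$,
we find all conservation laws, of any order, of the equation and of the
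resulting infinite-dimensional coverings. In the largest covering they form a
one-dimensional space modulo trivial ones. For all values of the parameters we
show that the covering of Krasil'shchik, Sergyeyev and Morozov carries
infinitely many conservation laws that cannot be reduced to two-component
ones.

{\bf Keywords:} integrable systems; conservation laws; differential coverings.

{\bf MSC 2020:} 37K06; 37K10.
\end{abstract}

\section{Introduction}

Expanding the Lax pair of a multidimensional integrable system in the spectral
parameter usually produces infinitely many nonlocal variables, each of them a
potential for a conservation law with two nonzero components, see e.g.\
\cite{KSM,KMV,KS}. Much less is known about the other conservation laws that
can be built from these variables. A complete list is hard to obtain, since
neither the order nor the number of nonlocal variables involved is bounded in
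advance.

Here we obtain such a list for the $ABC$ equation
\begin{equation}\label{abc0}
Au_tu_{xy}+Bu_xu_{ty}+Cu_yu_{tx}=0,\qquad ABC\,(A+B+C)\neq0 .
\end{equation}

This equation goes back to \cite{Z}. Its integrability and its first-order
conservation laws were established in \cite{BFT}. Krasil'shchik, Sergyeyev and
Morozov \cite{KSM} derived from its Lax pair a sequence of two-component
nonlocal conservation laws. They observed that the sequence is incomplete and
asked for nonlocal laws with three components. Laws with three components were
later constructed for the dispersionless KP and Mikhal\"ev equations \cite{MP}
and for several linearly degenerate equations \cite{LM}. Recently Krasil'shchik
\cite{K1,K2} computed cosymmetries, two-component conservation laws and
nonlocal operators for ten special choices of $A,B,C$ with $A+B+C\ne0$. General
results on conservation laws that depend on potentials are given in
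\cite{KP}. We know of no earlier classification, in all orders, of the local or
nonlocal conservation laws of \eqref{abc0}.

Put $(x^1,x^2,x^3)=(x,y,t)$ and $(a_1,a_2,a_3)=(B,C,A)/(A+B+C)$, and let
subscripts of $u$ denote derivatives. Throughout, $(k,i,j)$ is a cyclic
permutation of $(1,2,3)$, and $\cyc$ is the sum over the three such
permutations. Then \eqref{abc0} becomes
\begin{equation}\label{abc}
F\equiv\cyc a_ku_ku_{ij}=0,\qquad a_1+a_2+a_3=1 .
\end{equation}
We call the equation \emph{nonresonant} if no $2a_k$ is a positive integer.

We need the Lax pair in a parametric form. Fix $k$, let
$l_k(s)=s$, $l_i(s)=1-s$, $l_j(s)=-1$, and put
\[
g=s^{-a_k}(1-s)^{-a_i},\qquad f_j=-a_j\int g\,ds,\qquad
f_i=f_j+sg,\qquad f_k=f_j-(1-s)g ,
\]
where the expansion of $g$ at $s=0$ is integrated termwise. Then
$f_m'=a_mg/l_m$ for $m=1,2,3$. Let $\xi(s)=\sum_m a_mu_m\,dx^m/l_m(s)$ and
$\vol=dx^1\wedge dx^2\wedge dx^3$.

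\begin{pro}[\cite{BFT}]\label{p1}
The system
\begin{equation}\label{lax}
\partial q/\partial x^m=u_mf_m(s),\qquad m=1,2,3,
\end{equation}
in which the equation with $m=k$ defines $s$, is compatible on solutions of
\eqref{abc}.
\end{pro}

Indeed, the form $\theta=\sum_m u_mf_m(s)\,dx^m$ satisfies
$\xi(s)\wedge d\theta=-gF\,\vol$, so if two components of $d\theta$ vanish then
so does the third. For $k=1$ this is \cite[Proposition~1]{KSM} with $R=s/a_3$.

In Section~\ref{s3} we expand \eqref{lax} for $k=1,2,3$ and obtain a family of
coverings that includes the one of \cite{KSM}. In Section~\ref{s4} we answer
the question of \cite{KSM} on three-component laws for all $A,B,C$
(Proposition~\ref{p2}). Section~\ref{s5} contains the main result,
Proposition~\ref{p3}, which lists all conservation laws of these coverings in
the nonresonant case.

\section{Differential coverings}\label{s2}

We fix the notation and recall some standard facts, see \cite{B,KV,O}.

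Let $\E$ be the infinite prolongation of \eqref{abc} over the domain
$u_1,u_2,u_3>0$. The other sign choices reduce to this one by reflections of
the $x^m$. A covering is obtained by adding nonlocal variables and extending
the total derivatives $D_m$ so that they still commute. Let $\FF$ be the algebra
of smooth functions on a covering, each depending on finitely many coordinates.

Let $d=\sum_m dx^m\wedge D_m$ be the horizontal differential. A
\emph{conservation law} is a closed horizontal 2-form. It is \emph{trivial} if
it is exact, and two laws are \emph{equivalent} if their difference is trivial.
A law is \emph{two-component} if it has the form $\beta\wedge dx^k$ for some
$k$.

Let $\delta$ be the vertical differential and $\CC$ the module of Cartan
1-forms. It is freely generated over $\FF$ by the $\delta\zeta$, where $\zeta$
runs over the coordinates other than the $x^m$. If $N$ is a free $\FF$-module
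with a flat action of the $D_m$, we write $H^m(N)$ for the cohomology of $d$ on
$N$-valued horizontal forms. With this convention $d$ commutes with $\delta$.

The linearization of $F$ and its adjoint are
\[
\ell=\Box+\cyc a_ku_{ij}D_k,\qquad L=\Box+\cyc(1-2a_k)u_{ij}D_k,\qquad
\Box=\cyc a_ku_kD_iD_j .
\]
They satisfy the Green formula
$d\langle\phi,\psi\rangle=(\psi\,\ell\phi-\phi\,L\psi)\,\vol$. Here
$\langle\phi,\psi\rangle$ is a bilinear expression of first order in $\phi$ and
$\psi$ whose coefficients involve only derivatives of $u$. A solution
$\psi\in\FF$ of $L\psi=0$ is a \emph{cosymmetry}. It gives the closed
$\CC$-valued 2-form $\Theta_\psi=\langle\delta u,\psi\rangle$.

Let $\DD$ be the algebra of operators in total derivatives with coefficients in
$\FF$. It is well known \cite{KV} that
\begin{equation}\label{oneline}
H^m(\DD\otimes N)=0\quad(m<3),\qquad H^3(\DD\otimes N)\cong N,
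\end{equation}
the isomorphism being $\Delta\otimes n\,\vol\mapsto\Delta^*n$. The submodule
$\CC_0=\DD\,\delta u$ of $\CC$ is isomorphic to $\DD/\DD\ell$. Hence
\begin{equation}\label{twoline}
H^0(\CC_0\otimes N)=H^1(\CC_0\otimes N)=0,\qquad
\ker L\cong H^2(\CC_0)\quad\text{via}\quad\psi\mapsto\Theta_\psi .
\end{equation}

We call a cosymmetry $\psi$ a \emph{characteristic} of a conservation law
$\omega$ if $\delta\omega=\Theta_\psi+d\eta$ for a $\CC$-valued 1-form $\eta$.
If $\omega$ is local and $d\omega=\psi F\,\vol$ off the equation, then $\psi$ is
a characteristic, as one sees by linearizing this identity.

\section{New coverings and their symbols}\label{s3}

Fix $k$ and write $a=a_k$. As in the theory of Whitham hierarchies \cite{Kr},
we substitute into \eqref{lax} the formal series
\begin{equation}\label{series}
q=-x^kz^{-a}+\sum_{n\ge1}q_nz^{n-a}+c\,u\log z,\qquad
s=\sum_{n\ge1}s_nz^n,\quad s_1>0 .
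\end{equation}
Here $c$ is the coefficient of $\log s$ in $f_j$, so $c=0$ unless $a$ is a
positive integer. Let $[z^b]$ denote the coefficient of $z^b$, terms with
$\log z$ being ignored. Since $\partial s/\partial s_n=z^n$, we have the
following rule for $n\ge1$:
\begin{equation}\label{rule}
\begin{array}{l}
\text{if }G'(s)=s^b(\kappa+O(s)),\text{ then }[z^{n+b}]G(s)
\text{ depends only on }s_1,\dots,s_n,\\
\text{and its derivative with respect to }s_n\text{ is }\kappa s_1^b .
\end{array}
\end{equation}
Equation \eqref{lax} with $m=k$ therefore gives
\begin{equation}\label{tri}
s_1=u_k^{1/a},\qquad
D_kq_n=a\,s_{n+1}/s_1+(\text{a function of }s_1,\dots,s_n).
\end{equation}
The other two equations express $D_iq_n/u_i$ and $D_jq_n/u_j$ as functions of
$s_1,\dots,s_n$ with nowhere vanishing $s_n$-derivatives. In particular,
\begin{equation}\label{q1}
D_iq_1=\frac{a_iu_iu_k^{1/a-1}}{1-a},\qquad
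D_jq_1=-\frac{a_ju_ju_k^{1/a-1}}{1-a}\qquad(a\ne1).
\end{equation}
By Proposition~\ref{p1} we obtain a covering with the nonlocal variables
$D_k^rq_n$, $n\ge1$, $r\ge0$. We add a superscript $k$ when needed.

For $S\subset\{1,2,3\}$ let $\E_S$ be the covering with the nonlocal variables
$D_k^rq^k_n$, $k\in S$. The undifferentiated $q^k_n$ do not enter the
right-hand sides of \eqref{lax}, so by keeping only $r\ge1$ we get a smaller
covering $\E'_S$. Thus $\E_\varnothing=\E$. For $S=\{1,2,3\}$ we write $\hE$
and $\hE'$.

\medskip\noindent{\bf Remark 1.}
The covering of \cite{KSM} is $\E'_{\{1\}}$. Indeed, the linear Lax pair there
says that the level sets of $\Psi(\lambda)=\lambda+\sum_{n\ge2}\psi_n\lambda^n$,
with $\lambda=s/(a_3u_1^{1/a_1})$, satisfy the equations for $s$ implied by
\eqref{lax}. So $\Psi(s/(a_3s_1))=z/a_3$ is a triangular substitution between
the $\psi_n$ and the $s_n^1$.

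By \eqref{tri}, $\psi_{n+1}$ is a constant multiple of $D_1q^1_n$ plus a
function of $u_1,\psi_2,\dots,\psi_n$. Moreover,
\[
d(D_1q^1_n)\wedge dx^1=-d(D_2q^1_n\,dx^2+D_3q^1_n\,dx^3).
\]
Hence the law $d\psi_{n+1}\wedge dx$ of \cite{KSM} is the differential of a
1-form that involves only local variables and $\psi_2,\dots,\psi_n$. The
nontriviality proved in \cite{KSM} must therefore be read as the absence of a
potential with respect to $y$ and $t$. We always use the stronger notion of
Section~\ref{s2}.
\medskip

Let $q^\alpha$ run over all $q^k_n$, and $v^\alpha$ over $u$ and all $q^k_n$.
Let $V$ be the space with the coordinates $x^m,v^\alpha$, and $d_V$ its exterior
differential. Define linear functions $e_n=e_n^k$ on $V$ by
$zq_z=\sum_{n\ge0}e_nz^{n-a}$. Thus $e_0=ax^k$ and $e_n=(n-a)q_n$, except that
$e_a=cu$ if $a$ is a positive integer. By \eqref{lax},
\begin{equation}\label{null}
d(zq_z)=z\,g\,s_z\,\xi(s).
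\end{equation}

Our main tool is a symbol calculus on the characteristic conic of \eqref{abc}.
Let $l=(l_1,l_2,l_3)$ vary in the plane $l_1+l_2+l_3=0$, and put
$\xi_m=a_mu_m/l_m$ and $\Pi=\xi_1\xi_2\xi_3$. When $k$ is fixed we evaluate
homogeneous functions of $l$ at $l_m=l_m(p)$, where $p=-l_k/l_j$. For 1-forms
$\alpha,\beta$ let
$Q(\alpha,\beta)=\frac12\cyc a_ku_k(\alpha_i\beta_j+\alpha_j\beta_i)$. One checks
that
\begin{equation}\label{Q}
2Q(\alpha,\xi)=-\Pi\sum_m\frac{l_m^2\alpha_m}{a_mu_m},\qquad
\sum_m\frac{l_m(p)^2}{l_m(s)}=\frac{(p-s)^2}{s(1-s)} .
\end{equation}
So $Q(\xi,\xi)=0$, while $Q(\xi(l),\xi(l'))$ is not identically zero.

Put $\hat u=1$ and define $\hat q_n$ by
\begin{equation}\label{qhat}
\sum_{n\ge1}\hat q_nz^{n-a}+c\log z=f_j(s)+\frac{s(1-s)g(s)}{p-s}.
\end{equation}
Then $\hat q_n$ is a polynomial in $1/p$ with the leading term
$s_1^{n-a}p^{-n}$.

The \emph{order} of a coordinate $u_I$ or $D_k^rq_n^k$ is the number of
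differentiations, and its \emph{symbol} is $\xi^I$ or $\xi_k^r\hat q^k_n$,
respectively. The $x^m$ have order $-1$. For a function $\phi$ of order at most
$r$, $r\ge0$, put
$\sigma_r(\phi)=\sum_\zeta\hat\zeta\,\partial\phi/\partial\zeta$, where $\zeta$
runs over the coordinates of order $r$ and $\hat\zeta$ is the symbol of $\zeta$.
Note that $\sigma_r$ is a derivation, and that the coefficients of all
$\hat\zeta$ have order at most one.

\begin{lemma}\label{sym}
The following holds on $\hE$.
\begin{enumerate}
\item[\rm(a)] At each point, the symbols of the coordinates of order $r$ form a
basis of the rational functions of $l$ that are homogeneous of degree $-r$ and
have poles only on $l_1l_2l_3=0$.
\item[\rm(b)] We have $\sigma_{r+1}(D_m\phi)=\xi_m\sigma_r(\phi)$ and
$\sigma_1(s)=s(1-s)/(p-s)$. In particular, if $\phi$ has order exactly
$r\ge0$, then $D_m\phi$ has order exactly $r+1$.
\item[\rm(c)] The $x^m$ and $v^\alpha_{(r)}=D_1^rv^\alpha$ are global
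coordinates whose range is a product of intervals. The functions $D_mv^\alpha$
depend on the $v^\beta_{(1)}$ only.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $2r+1$ internal coordinates of order $r$ on $\E$. Since
$Q(\xi,\xi)=0$, their symbols span all polynomials of degree $r$ homogeneous in
$\xi$. These are the functions $P(l)/(l_1l_2l_3)^r$ with $\deg P=2r$, which form
a space of dimension $2r+1$. The symbol $\xi_k^r\hat q_n^k$ has a pole of order
$r+n$ on $l_k=0$ and no other poles. The claim follows by partial fractions.

(b) It suffices to take a coordinate for $\phi$. For local coordinates the
formula follows from $Q(\xi,\xi)=0$. For $\phi=D_k^rq_n^k$ and $m=k$ it holds by
definition. Next, \eqref{lax} gives
\[
\sigma_1(D_mq)=\xi_m\bigl(f_m(s)+g\,\sigma_1(s)\,l_m(p)/l_m(s)\bigr).
\]
For each $m$ the bracket equals the right-hand side of \eqref{qhat} precisely
when $\sigma_1(s)=s(1-s)/(p-s)$. The case $m=k$ forces this value, and the other
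two cases then give the formula for $\phi=q_n^k$. Applying $D_k^r$ gives the
rest.

(c) In order one the change of coordinates is triangular by \eqref{tri} and the
sentence after it. The functions $u_1$, $D_1q_1^2$, $D_1q_1^3$ range over fixed
half-lines or lines, and each remaining $D_1q^\alpha$ is affine in the last
$s^k_n$ on which it depends. For $r\ge2$ the $v^\alpha_{(r)}$ are affine in the
coordinates of order $r$. Their symbols $\xi_1^r\hat v^\alpha$ form a basis by
(a), so this substitution is invertible.
\end{proof}

\begin{lemma}\label{ker}
Let $X_k=D_i/(a_iu_i)+D_j/(a_ju_j)$. A linear function $\lambda$ on $V$
satisfies $X_k\lambda=0$ if and only if it is a linear combination of $e^k_0$
and $e^k_1$.
\end{lemma}

\begin{proof}
Let $X_k\lambda=0$. If $\lambda$ contained $q^i_n$, with $n$ maximal, then
$D_i\lambda$ would depend on $s^i_{n+1}$ and $D_j\lambda$ would not. So
$\lambda$ contains no $q_n^i$, and likewise no $q^j_n$. It contains neither $x^i$
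nor $x^j$, because $X_ku$ and $X_kq_n^k$ do not depend on $u_i,u_j$.

Now $X_kq=f_i/a_i+f_j/a_j$, and the $s$-derivative of this function is
$sg/(1-s)$. By \eqref{rule}, $X_kq_n$ depends on $s_{n-1}$ and on no later $s_m$
if $n\ge2$, while $X_kq_1$ is a constant. So $\lambda$ is a combination of
$x^k$, $u$ and $q_1$. Finally, $X_kx^k=0$ and $X_ku=(1-a)/(a_ia_j)$, and
$X_kq_1$ equals $0$ for $a\neq1$ and $1/a_i$ for $a=1$. In the last case
$e_1=a_iu$.
\end{proof}

\section{Nonlocal conservation laws}\label{s4}

Equation \eqref{abc} has the known local conservation laws, cf.\
\cite{BFT,KSM,K2},
\[
\omega_0=\cyc\bigl(\tfrac12-a_k\bigr)u_iu_j\,dx^i\wedge dx^j,\qquad
\omega^k[h]=h(x^k)\,u_k^{1/a_k-1}(a_iu_i\,dx^i-a_ju_j\,dx^j)\wedge dx^k,
\]
where $h$ is an arbitrary smooth function. Off the equation,
\begin{equation}\label{locchar}
d\omega_0=F\,\vol,\qquad
d\omega^k[h]=(1-1/a_k)\,h\,u_k^{1/a_k-2}F\,\vol .
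\end{equation}

The closed 1-forms $dq^k_n$, $k\in S$, are defined on $\E'_S$, although the
$q_n^k$ are not. So any constant skew-symmetric matrix $\Lambda$, indexed by
these $q_n^k$ and having finitely many nonzero entries, gives a conservation law
\[
\omega_\Lambda=\sum\Lambda_{\alpha\beta}\,dq^\alpha\wedge dq^\beta
\]
on $\E'_S$. For example, if $a_1\ne1,2$, the $dy\wedge dt$-component of
$dq^1_1\wedge dq^1_2$ is $a_2a_3u_yu_tu_x^{3/a_1-2}/((1-a_1)(2-a_1))$.

Call a pair $q^k_m,q^k_n$ \emph{resonant} if $m+n=2a_k$. There are finitely many
such pairs, and none in the nonresonant case.

\begin{pro}\label{p2}
Let $A,B,C$ be arbitrary subject to \eqref{abc0}. If $\Lambda\ne0$ vanishes on
the resonant pairs, then $\omega_\Lambda$ is not equivalent on $\E'_S$ to any sum
of two-component conservation laws. In particular, the laws
$dq^1_m\wedge dq^1_n$, $m<n$, $m+n\ne2a_1$, in the covering of \cite{KSM} are
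linearly independent modulo trivial and two-component ones.
\end{pro}

\begin{proof}
We first describe two-component laws on $\hE$. By cyclic symmetry it is enough
to consider $\beta\wedge dx^3$. We treat $x^3$ as a parameter, work modulo
$dx^3$, and put $d'=dx^1\wedge D_1+dx^2\wedge D_2$. A form on $V$ defines a
horizontal form on $\hE$ by the substitution $d_Vv^\alpha\mapsto d'v^\alpha$. A
\emph{relation} is a constant 2-form on $V$, with finitely many terms and taken
modulo $dx^3$, that becomes zero under this substitution.

\begin{lemma}\label{red}
Let $\beta=\beta_1dx^1+\beta_2dx^2$ be a form on $\hE$ with $d'\beta=0$. Then
$\beta=b+d'\phi$, where $b$ is a 1-form on $V$ such that $d_Vb$ is a relation at
every point of $V$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{red}]
By Lemma~\ref{sym}(c), $\beta_1$ is a conserved density of an evolutionary
system $D_2v^\alpha=H^\alpha(v_{(1)})$. Put
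$J^\alpha_\beta=\partial H^\alpha/\partial v^\beta_{(1)}$ and
$\kappa=\xi_2/\xi_1$. Lemma~\ref{sym}(b) gives
$\sum_\beta J^\alpha_\beta\hat v^\beta=\kappa\hat v^\alpha$. The variational
derivatives $\Gamma_\alpha$ of $\beta_1$, finitely many of which are nonzero,
satisfy the adjoint linearized system
\[
D_2\Gamma_\alpha=D_1\sum_\beta J^\beta_\alpha\Gamma_\beta .
\]
Suppose their maximal order is $r\ge2$. Apply $\sigma_{r+1}$ with the argument
$l'$, multiply by $\hat v^\alpha(l)$ and sum. This gives
\[
\bigl(\kappa(l')-\kappa(l)\bigr)\sum_\alpha\hat v^\alpha(l)\,
\sigma_r(\Gamma_\alpha)(l')=0 .
\]
As $\kappa$ is not constant in $l$, all $\sigma_r(\Gamma_\alpha)$ vanish, a
contradiction.

So the $\Gamma_\alpha$ have order at most one. By the Helmholtz conditions the
matrix $\partial\Gamma_\alpha/\partial v^\beta_{(1)}$ is skew-symmetric, which
forces the $\Gamma_\alpha$ to be affine in the $v^\beta_{(1)}$. The homotopy
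formula \cite{O} now shows that $\beta_1$ is affine in the $v^\beta_{(1)}$ up to
a term $D_1\phi$. Thus $\beta=b+d'\phi+\epsilon\,dx^2$ with a form $b$ on $V$.
Since $d'\beta=0$, the function $D_1\epsilon$ has order at most one. Hence
$\epsilon$ is a function on $V$ and can be absorbed in $b$. The last assertion
restates $d'b=0$.
\end{proof}

\begin{lemma}\label{rel}
Let $R$ be a relation.
\begin{enumerate}
\item[\rm(a)] A term $d_Vq^\alpha\wedge d_Vq^\beta$ can occur in $R$ only for a
resonant pair.
\item[\rm(b)] If no such term occurs, then $R=0$, unless two of the $a_k$ lie in
$\{\frac12,1\}$. In that case $R$ is a multiple of $d_V\tau$, where $\tau$ is a
fixed 1-form on $V$ that defines a closed horizontal form on $\hE'$, and
$d_V\tau$ has rank at least four modulo $dx^3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{rel}]
Let $w^\mu$ run over $x^1,x^2,v^\alpha$, and put
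$\lambda_\alpha=\sum_\mu R_{\alpha\mu}w^\mu$. Applying $\sigma_1$ to
$\sum R_{\mu\nu}D_1w^\mu D_2w^\nu=0$ we get
\[
\sum_\alpha\hat v^\alpha Z\lambda_\alpha=0,\qquad
Z=a_1u_1l_2D_2-a_2u_2l_1D_1 .
\]
Fix $k$ and write $\lambda_n$ for the function attached to $q_n^k$. Then
$\sum_n\hat q_nZ\lambda_n$ has no pole on $l_k=0$.

In any finite sequence of linear functions with this property, the last nonzero
member is annihilated by $Z|_{l_k=0}$. This operator is proportional to $D_2$,
$D_1$, $X_3$ for $k=1,2,3$. By Lemmas~\ref{sym} and~\ref{ker}, that member is,
modulo $x^3$, a multiple of $e_0$ for $k=1,2$ and of $e_1$ for $k=3$.

On the other hand, $Z(zq_z)$ is divisible by $p-s$ because of \eqref{null}. So
its product with \eqref{qhat} has no pole at $p=0$, and for each $M$ the sequence
$\lambda_n=e_{M-n}$, $1\le n\le M$, has the same property. Subtracting such
sequences one after another, we obtain
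\[
\lambda_n=\sum_{M\ge n}\mu_Me_{M-n}\pmod{x^3}
\]
with constants $\mu_M$. Thus $q^k_m$ is paired with no $q^{k'}_n$, $k'\ne k$, and
$R_{q_mq_n}=\mu_{m+n}(n-a)$. Skew-symmetry gives $\mu_{m+n}(m+n-2a)=0$, which
proves (a).

Under the assumption of (b), $\mu_M=0$ for $M\ge2$, except possibly for $M=2$,
$a=1$. Define
\[
R_k=d_Vq_1^k\wedge dx^k\quad(a_k=\tfrac12),\qquad
R_k=d_Vq_2^k\wedge dx^k+a_i\,d_Vq_1^k\wedge d_Vu\quad(a_k=1).
\]
Then $R$ is a linear combination of these forms and of
\begin{equation}\label{list}
dx^1\wedge dx^2,\qquad d_Vu\wedge dx^m,\qquad
d_Vq_1^m\wedge dx^m\ \ (\text{if }a_m\ne\tfrac12),\qquad m=1,2 .
\end{equation}
For $a_k=1$, with $\rho=s_2/s_1$, the expansion of \eqref{lax} gives
\begin{gather*}
dq_1=a_i\log u_k\,du+u_i\,dx^i+((1-a_i)u_k+\rho)\,dx^k,\\
D_iq_2=a_iu_i(\rho+(1+a_i)u_k),\qquad D_jq_2=a_iu_j(\rho+a_iu_k).
\end{gather*}
By these formulas and \eqref{q1}, the horizontal form defined by $R_k$, with all
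three components kept, is $-2\omega_0$ for $a_k=\frac12$ and $-2a_i\omega_0$ for
$a_k=1$. The same formulas show that $u_1u_2$ and the $dx^1\wedge
dx^2$-components of the forms \eqref{list} are linearly independent.

Hence $R$ is a combination of the $R_k$. On $\hE$ this combination equals
$c'\omega_0$, where $c'(\frac12-a_3)=0$. If $a_3=\frac12$, we can make $c'=0$ by
adding a multiple of $R_3$, which vanishes modulo $dx^3$. So we may assume
$c'=0$, and then a nonzero combination involves two of the $R_k$. This happens
only if $(a_1,a_2,a_3)$ is a permutation of $(1,1,-1)$ or $(1,\frac12,-\frac12)$.
The combination is then unique up to a factor and has rank six, hence rank at
least four modulo $dx^3$. It has a primitive $\tau$ composed of terms
$x^k\,d_Vq^k_n$ and $u\,d_Vq_1^k$, which is defined on $\hE'$.
\end{proof}

We return to Proposition~\ref{p2}. It suffices to prove it on $\hE'$. Suppose
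that in Lemma~\ref{red} the form
$\beta-\sum\Lambda_{\alpha\beta}q^\alpha d'q^\beta$ is defined on $\hE'$, for
some $\Lambda$, possibly zero. Put
$\tilde b=b-\sum\Lambda_{\alpha\beta}q^\alpha d_Vq^\beta$. The variational
derivative of the first horizontal component of $\tilde b$ with respect to
$q^\alpha$ is
\[
\sum_\mu\Bigl(\frac{\partial\tilde b_\mu}{\partial q^\alpha}
-\frac{\partial\tilde b_\alpha}{\partial w^\mu}\Bigr)D_1w^\mu .
\]
It is also the variational derivative of a function on $\hE'$, so it equals
$D_1\rho$ for a function $\rho$ on $\hE'$. By Lemma~\ref{sym}(b), $\rho$ depends
on $u$ and the $x^m$ only. Therefore
\begin{equation}\label{qq}
\text{the $d_Vq\wedge d_Vq$-part of $d_Vb$ is }
\sum\Lambda_{\alpha\beta}\,d_Vq^\alpha\wedge d_Vq^\beta .
\end{equation}

If $\omega_\Lambda=d\eta$ on $\hE'$, take for $\beta$ the first two components of
$\sum\Lambda_{\alpha\beta}q^\alpha dq^\beta-\eta$. Then \eqref{qq} contradicts
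Lemma~\ref{rel}(a). So $\omega_\Lambda$ is nontrivial on $\hE'$.

It remains to show that every two-component law $\beta\wedge dx^3$ on $\hE'$ is
trivial. By \eqref{qq} with $\Lambda=0$ and Lemma~\ref{rel}(b), either $d_Vb=0$
or $d_Vb=h\,d_V\tau$. In the second case $d_Vh\wedge d_V\tau=0$ modulo $dx^3$,
and the rank condition gives $h=h(x^3)$. Thus $\beta=h\tau+d'\phi$, possibly
with the first term absent, and $d'\phi$ is defined on $\hE'$. Each
$\partial\phi/\partial q^\alpha$ is annihilated by $D_1$ and $D_2$, so
$\phi=\phi_0+\sum h_\alpha(x^3)q^\alpha$ with $\phi_0$ on $\hE'$.

Hence $\beta\wedge dx^3-d(\phi_0\,dx^3)$ is a sum of terms
$h(x^3)\,\vartheta\wedge dx^3$, where $\vartheta$ is a closed 1-form on $\hE'$.
Such a term equals $-d(H\vartheta)$ with $H'=h$.
\end{proof}

\begin{cor}\label{two}
Let \eqref{abc} be nonresonant. If $k\in S$ and $D_j\beta_i=D_i\beta_j$ on
$\E_S$, then $\beta_i=D_i\phi$ and $\beta_j=D_j\phi$ for a function $\phi$ on
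$\E_S$. Moreover, $H^1(\FF)=0$ on every $\E_S$.
\end{cor}

\begin{proof}
By Lemma~\ref{rel} there are no nonzero relations, so Lemma~\ref{red} gives the
first claim on $\hE$. A closed 1-form on $\hE$ is then $d\phi+\rho\,dx^3$ with
$D_1\rho=D_2\rho=0$, so it is exact. Finally, if $\phi$ depends on some
$D_m^rq^m_n$, with $r$ maximal, then $D_m\phi$ depends on $D_m^{r+1}q_n^m$. So in
both claims the potential of a form on $\E_S$ is defined on $\E_S$.
\end{proof}

\section{Completeness}\label{s5}

\begin{pro}\label{p3}
Let \eqref{abc} be nonresonant and $S\subset\{1,2,3\}$.
\begin{enumerate}
\item[\rm(i)] Every conservation law on $\E_S$ is equivalent to
\[
c\,\omega_0+\sum_{k\notin S}\omega^k[h_k]
\]
for a unique constant $c$ and unique functions $h_k$.
\item[\rm(ii)] Every conservation law on $\E'_S$ is equivalent to
\[
c\,\omega_0+\sum_{k\notin S}\omega^k[h_k]+\omega_\Lambda
\]
for unique $c$, $h_k$ and $\Lambda$.
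\end{enumerate}
\end{pro}

For $S=\varnothing$ this lists all local conservation laws. For $S=\{1\}$, part
(ii) lists all conservation laws in the covering of \cite{KSM}. On $\hE$ only
the multiples of $\omega_0$ remain.

\begin{proof}
We first find the characteristics of trivial laws, and then show that there are
few others.

For each $k$ define functions $\gamma_n=\gamma^k_n$ by
\[
\sum_{n\ge1}\gamma_nz^{n-2a}=z\,g(s)^2s_z .
\]
Up to normalization, they are the coefficients of the expansion of the
cosymmetry in \cite[Proposition~4]{KSM}. We have $\gamma_1=u_k^{1/a-2}$, and
\eqref{rule} gives $\partial\gamma_n/\partial s_n=(n-2a)s_1^{-2a}\ne0$. So the
$\gamma_n^k$ can serve as the coordinates of order one on $\hE$, and their range
is a product of intervals. By Lemma~\ref{sym}(b), the symbols
$\hat\gamma_n=\sigma_1(\gamma_n)$ satisfy
\begin{equation}\label{ghat}
\sum_{n\ge1}\frac{\hat\gamma_n}{n-2a}\,z^{n-2a}=\frac{s(1-s)g^2}{p-s}.
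\end{equation}
Thus $\hat\gamma^k_n$ has a pole of order exactly $n$ on $l_k=0$ and no other
poles.

Let $\Phi=z^{a+1}q_z/a=x^k+O(z)$. For a smooth function $h$ write the Taylor
expansion $h(\Phi)=\sum_{r\ge0}h_rz^r$, where the $h_r$ are functions on $V$ and
$h_0=h(x^k)$. Put
\[
\gamma^k_n[h]=\sum_{m=1}^nh_{n-m}\gamma^k_m ,
\]
and let $K_S$ be the real span of all $\gamma^k_n[h]$ with $k\in S$. For
$S=\{1,2,3\}$ we write $K$.

\begin{lemma}\label{eta}
Every $\kappa=\sum c^k_n\gamma^k_n\in K_S$, with $c_n^k$ functions on $V$, is a
cosymmetry. On $\E_S$ we have $\Theta_\kappa=d\eta_\kappa$, where
\begin{equation}\label{etak}
\eta_\kappa=\delta u\,\rho_\kappa
-\sum_{k,n}c^k_n\sum_{m=1}^n\delta q^k_m\,de^k_{n-m}
\end{equation}
and $\rho_\kappa$ is a uniquely determined horizontal 1-form.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{eta}]
Let $\kappa=\gamma_n^k[h]$. The double sum in \eqref{etak} is then
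$\eta=[z^{n-2a}]\,h(\Phi)\,\delta q\,d(zq_z)$. The form $h(\Phi)\,d(zq_z)$ is
closed, and
$d\,\delta q=\sum_mf_mD_m\delta u\,dx^m+g\,\delta s\,\xi(s)$. By \eqref{null} the
term with $\delta s$ drops out of $d\eta$. So $d\eta=\theta(\delta u)$, where
\[
\theta(\phi)=[z^{n-2a}]\;h(\Phi)\sum_mf_m(s)\,D_m\phi\;dx^m\wedge d(zq_z).
\]
The second-order part of the operator $d\circ\theta$ is $-\kappa\,\Box\,\vol$.
Hence $d\circ\theta+\kappa\,\ell\,\vol$ is a first-order operator annihilating
$\delta u$, so it is zero. By \eqref{oneline} this implies $L\kappa=0$.

The first-order expression $\theta(\phi)+\langle\phi,\kappa\rangle$ is now closed
for arbitrary $\phi$. Comparing the coefficients of the second and then of the
first derivatives of $\phi$ shows that it equals $d(\phi\rho_\kappa)$ for some
$\rho_\kappa$. Uniqueness holds because $d(\delta u\,\rho)=0$ implies $\rho=0$.
\end{proof}

\begin{lemma}\label{char}
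The following holds on $\E_S$.
\begin{enumerate}
\item[\rm(a)] Every conservation law has a characteristic.
\item[\rm(b)] $\Theta_\psi$ is exact if and only if $\psi\in K_S$. Also,
$H^0(\CC)=H^1(\CC)=0$.
\item[\rm(c)] A conservation law $\omega$ is trivial if and only if
$\delta\omega$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{char}]
List the $q_n^k$, $k\in S$, in order of nondecreasing $n$. Adjoining the forms
$D_k^r\delta q_n^k$, $r\geq 0$, for one variable at a time gives a filtration
$\CC_0\subset\CC_1\subset\cdots$ of $\CC$ that is stable under the $D_m$. A
quotient $P=\CC_\alpha/\CC_{\alpha-1}$ is free on the $D_k^r\delta q$ for one
$q=q_n^k$, and $D_i,D_j$ annihilate these generators.

On $P\otimes N$ the operator $D_k$ is injective, and its image is complementary
to $\delta q\otimes N$. So the forms $\delta q\otimes dx^k\wedge\beta$ make up a
subcomplex with acyclic quotient, and
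\begin{equation}\label{quot}
H^m(P\otimes N)\cong H^{m-1}_{ij}(N),
\end{equation}
where $H_{ij}$ is the cohomology of $dx^i\wedge D_i+dx^j\wedge D_j$.

(a) By Corollary~\ref{two} and \eqref{quot}, $H^2(P)=0$ for every $P$. So
$H^2(\CC_0)\to H^2(\CC)$ is onto, and \eqref{twoline} applies.

(b) One direction is Lemma~\ref{eta}. Conversely, let $\Theta_\psi=d\eta$, where
$\eta$ takes values in $\CC_\alpha$, $\alpha>0$. By \eqref{quot}, the image of
$\eta$ in $P$ is cohomologous to $h(x^k)\,\delta q_n^k\,dx^k$ for some $h$. This
is also the image of $\eta_\kappa$ for $\kappa=-\gamma_n^k[h]/a$. Descending the
filtration, we write $\eta$ as $\eta_\kappa+\eta_0$ plus an exact form, where
$\kappa\in K_S$ and $\eta_0$ takes values in $\CC_0$. Then $\psi=\kappa$ by
\eqref{twoline}.

If $\psi=0$, then $\eta_\kappa=0$ and $\eta_0$ is exact by \eqref{twoline}. So
$H^1(\CC)=0$. Finally, \eqref{twoline} and \eqref{quot} give
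$H^0(\CC\otimes N)=0$ for every $N$.

(c) By Lemma~\ref{sym}, $D_i$ is injective on $\CC$, so $H^0_{ij}(\CC)=0$. Hence
$H^1(\CC\otimes\CC)=0$ by \eqref{twoline} and \eqref{quot}. Passing to direct
summands, we get $H^1(\bigwedge^2\CC)=0$ and $H^0(\bigwedge^3\CC)=0$.

Let $\delta\omega=d\eta$. Then $\delta\eta$ is closed, so $\delta\eta=d\chi$.
Next, $\delta\chi$ is closed, so $\delta\chi=0$. The vertical Poincar\'e lemma
gives $\chi=\delta\chi'$ and then $\eta-d\chi'=\delta\rho$. Thus
$\delta(\omega-d\rho)=0$. So $\omega-d\rho$ is a closed form on $\mathbb R^3$,
and $\omega$ is exact. The converse is obvious.
\end{proof}

The next lemma bounds the order.

\begin{lemma}\label{ord}
Every cosymmetry on $\hE$ has order at most one.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{ord}]
By Lemma~\ref{sym}(c), $\Box v^\alpha$ is linear and homogeneous in the
$v^\beta_{(2)}$. Its symbol is $Q(\xi,\xi)\hat v^\alpha=0$, so $\Box v^\alpha=0$.
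Applying $D_1^r$ we find
\[
Lv^\alpha_{(r)}=\cyc(1-2a_k)u_{ij}D_kv^\alpha_{(r)}
-\sum_{m=1}^r\binom rm\cyc a_k\,(D_1^mu_k)\,D_iD_jv^\alpha_{(r-m)} .
\]
This function has order at most $\max(r+1,2)$.

For $r\ge2$, order $r+1$ is reached only in the first sum and in the terms with
$m=1$ and $m=r$. Each of these terms is the product of a factor of order $r+1$
and a factor of order two. So $\sigma_{r+1}(Lv^\alpha_{(r)})$ has order at most
two. Since $\sum_k(1-2a_k)=\sum_ka_k=1$, taking both symbols at the same $l$
gives
\begin{equation}\label{gn}
\sigma_2\sigma_{r+1}(Lv^\alpha_{(r)})=(1-r-1)\,\Pi\,\xi_1^r\hat v^\alpha
=-r\,\Pi\,\xi_1^r\hat v^\alpha .
\end{equation}

In any coordinates $\zeta$ the chain rule reads
\begin{equation}\label{chain}
L\psi=\sum_\zeta\psi_\zeta L\zeta
+\sum_{\zeta,\zeta'}\psi_{\zeta\zeta'}Q(d\zeta,d\zeta').
\end{equation}
Let $\psi$ be a cosymmetry of order $r\ge2$, and put
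$\psi_\alpha=\partial\psi/\partial v^\alpha_{(r)}$. Applying $\sigma_{r+1}$ to
\eqref{chain} we get
\begin{equation}\label{transport}
\sum_\alpha\psi_\alpha\,\sigma_{r+1}(Lv^\alpha_{(r)})
+2\xi_1^r\sum_\alpha\hat v^\alpha\,Q(\xi,d\psi_\alpha)=0 .
\end{equation}
If the maximal order of the $\psi_\alpha$ were $m\ge2$, then $\sigma_{m+1}$ with
a new argument $l'$ would give
\[
Q(\xi(l),\xi(l'))\sum_\alpha\hat v^\alpha(l)\,\sigma_m(\psi_\alpha)(l')=0,
\]
which is impossible. So the $\psi_\alpha$ have order at most one.

Now apply $\sigma_2$ to \eqref{transport} with the same argument $l$. The second
sum contributes nothing, as $Q(\xi,\xi)=0$. By \eqref{gn} we are left with
$r\,\Pi\,\sigma_r(\psi)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{struct}
Every cosymmetry on $\hE$ has the form $\psi=c_0+\sum c^k_n\gamma^k_n$, where
$c_0$ and the $c_n^k$ are functions on $V$. For each $k$ and each point of $V$
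there are numbers $\mu_M,\nu_M$, finitely many of them nonzero and with
$\mu_1=0$, such that at this point
\begin{equation}\label{dc}
d_Vc^k_n=\sum_{M\ge n}\Bigl(\nu_M+\frac{\mu_M}{n-2a}\Bigr)d_Ve^k_{M-n},
\qquad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{struct}]
By Lemma~\ref{ord}, $\psi$ is a function of $x^m$, $v^\alpha$ and
$\gamma^k_n$. Use these coordinates in \eqref{chain}. By Lemma~\ref{eta},
$L\gamma_n^k=0$, so the part of \eqref{chain} quadratic in the second-order
coordinates is $\sum\psi_{\gamma\gamma'}Q(d\gamma,d\gamma')$. Applying $\sigma_2$
with the arguments $l$ and $l'$ gives
$\sum\psi_{\gamma\gamma'}\hat\gamma(l)\hat\gamma'(l')=0$. So $\psi$ is affine in
the $\gamma^k_n$.

Put $X=\sum_ml_m^2D_m/(a_mu_m)$. For a function $c$ on $V$ and $\gamma$ equal to
$1$ or $\gamma^k_n$, formula \eqref{Q} gives
\[
\Pi^{-1}\sigma_2\bigl(L(c\gamma)\bigr)
=\gamma\sum_m\frac{(1-2a_m)l_m}{a_mu_m}D_mc-\sigma_1(\gamma)\,Xc .
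\]
Fix $k$ and a point of $V$, and let $\lambda_n$ be the linear part of $c^k_n$
there. It follows that $\sum_n\hat\gamma_nX\lambda_n$ has no pole on $l_k=0$.

On $l_k=0$ the operator $X$ is proportional to $X_k$. By Lemma~\ref{ker}, the
last nonzero member of any such sequence $\lambda_n$ is a combination of $e_0$
and $e_1$.

By \eqref{null} and \eqref{Q}, $X(zq_z)$ is divisible by $(p-s)^2$. So its
products with \eqref{ghat} and with the $z$-derivative of \eqref{ghat} have no
pole at $p=0$. Hence the two sequences $\lambda_n=e_{M-n}$ and
$\lambda_n=e_{M-n}/(n-2a)$, $1\le n\le M$, satisfy the no-pole condition. The
first ends with $e_0$. For $M\ge2$ their combination $(M-n)e_{M-n}/(n-2a)$ ends,
at $n=M-1$, with a nonzero multiple of $e_1$. Subtracting these sequences one
after another gives \eqref{dc}.
\end{proof}

Not every cosymmetry is a characteristic. The last lemma supplies the missing
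condition.

\begin{lemma}\label{helm}
Every characteristic of a conservation law on $\hE$ lies in $K+\mathbb R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{helm}]
Let $\delta\omega=\Theta_\psi+d\eta$. Fix $k$ and consider the translations
\[
\partial_0=\partial/\partial x^k,\qquad
\partial_1=\sum_m t_m\,\partial/\partial q^k_m ,
\]
where the $t_m$ are constants, finitely many of them nonzero. Both commute with
$\delta$ and the $D_m$. Let $\iota$ denote the contraction of Cartan forms with
$\partial_1$.

\textbf{Step 1: the laws $\partial_0\omega$ and $\partial_1\omega$ are trivial.}
Since $\iota\Theta_\psi=0$, we have $\partial_1\omega=d\rho_1$ with
$\rho_1=\iota\eta$.

The form $D_k\omega$ is exact. Contraction with the vertical symmetry
$\partial_0-D_k$ therefore shows that $\partial_0\omega$ is equivalent to
$-\langle u_k,\psi\rangle$. Now $\ell(h(x^k)u_k)=D_k(hF)$ for every $h$, so on
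$\E$ we have $\ell\circ u_k=P_iD_i+P_jD_j$ for some operators $P_i,P_j$. Hence
\[
d\langle u_k,\phi\rangle=(D_iP_i^*\phi+D_jP_j^*\phi)\,\vol
\]
for arbitrary $\phi$. By \eqref{oneline}, $\langle u_k,\psi\rangle$ is equivalent
to a two-component law. (This effect of an arbitrary function is well known,
cf.\ \cite{PB}.) By Corollary~\ref{two}, $\partial_0\omega=d\rho_0$ for some
$\rho_0$.

\textbf{Step 2: a compatibility condition.}
For $r=0,1$ we have $\Theta_{\partial_r\psi}=d(\delta\rho_r-\partial_r\eta)$. By
Lemma~\ref{char}(b), $\partial_r\psi\in K$ and
\begin{equation}\label{desc}
\delta\rho_r-\partial_r\eta=\eta_{\partial_r\psi}+d\chi_r,\qquad\chi_r\in\CC .
\end{equation}
By Corollary~\ref{two}, $\partial_1\rho_0-\partial_0\rho_1=d\phi$ for a function
$\phi$. The forms $\partial_1\eta_{\partial_0\psi}$ and
$\partial_0\eta_{\partial_1\psi}$ have the same $\delta q$-terms and the same
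differential, so they coincide. Cross-differentiating \eqref{desc} and using
$H^0(\CC)=0$ we get
\begin{equation}\label{cross}
\delta\phi=\partial_1\chi_0-\partial_0\chi_1 .
\end{equation}
Put $G_0=\phi-\iota\chi_0$ and $G_1=-\iota\chi_1$. Applying $\iota$ to
\eqref{desc} and \eqref{cross} gives
\[
dG_r=\iota\eta_{\partial_r\psi}=-\sum_n\partial_rc^k_n\sum_{m=1}^nt_m\,de_{n-m},
\qquad \partial_1G_0=\partial_0G_1 .
\]
By Lemma~\ref{sym}, the $G_r$ are functions on $V$, and the first equality also
holds with $d_V$ in place of $d$. So the second one reads
\[
\sum_{m,n\ge1}(n-a)\,t_mt_n\,\partial_0c^k_{m+n}
=a\sum_{m\ge1}t_m\,\partial_1c^k_m .
\]
Substitute \eqref{dc}. The terms with $\nu_M$ cancel, and what remains is
\[
\sum_{m,n\ge1}\mu_{m+n}\,\frac{n(n-a)}{(m-2a)(m+n-2a)}\;t_mt_n=0 .
\]
For $M=m+n$ one has the identity
\[
m(m-a)(m-2a)+n(n-a)(n-2a)=(M-2a)(M^2-aM-3mn).
\]
As the $t_m$ are arbitrary, symmetrizing the coefficients gives
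$\mu_M(M^2-aM-3mn)=0$ whenever $m+n=M$ and $m,n\ge1$. The bracket equals
$1-2a\ne0$ for $M=2$ and $3-3a\ne0$ for $M=3$. For $M\ge4$ it takes different
values at $m=1$ and $m=2$. Hence all $\mu_M$ vanish.

\textbf{Step 3: reduction to a constant.}
Let $n$ be the largest index with $c^k_n\not\equiv0$. By \eqref{dc}, $\nu_M=0$ for
$M>n$, and $d_Vc_n^k$ is everywhere proportional to $dx^k$. So $c_n^k=h(x^k)$.
Subtracting $\gamma_n^k[h]$ from $\psi$ lowers $n$ and, by Lemma~\ref{eta}, leaves
a characteristic of $\omega$. Doing this repeatedly for each $k$ we reach
$\psi=c_0$.

By Step 2 the derivatives of $c_0$ with respect to all $x^m$ and $q^\alpha$ lie
in $K$. They are functions on $V$, so they vanish. Thus $c_0=c_0(u)$, and
\[
0=Lc_0=c_0''\,u_1u_2u_3+c_0'\cyc(1-a_k)u_ku_{ij}.
\]
So $c_0$ is constant, unless $a_1=a_2=a_3=\frac13$, when it may be affine.

In that case suppose that $u$ is a characteristic of a law $\omega$. Then
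$\partial\omega/\partial u$ has the characteristic $1$. Contraction with
$\partial/\partial u$ shows that this law is equivalent to $\langle1,u\rangle$.
But $d\langle1,u\rangle=-2F\,\vol$ off the equation, so $-2$ is a characteristic
too. By Lemma~\ref{char}(b) we get $3\in K$, which is false.
\end{proof}

We can now prove (i). A conservation law $\omega$ on $\E_S$ has a characteristic
$\psi$ on $\E_S$ by Lemma~\ref{char}(a). By Lemma~\ref{helm},
$\psi=c+\sum\gamma_n^k[h_n^k]$. Let $k\notin S$ and let $n$ be the largest index
with $h_n^k\not\equiv0$. Then $\psi$ depends on $s_n^k$, so $n=1$. Thus
\[
\psi\equiv c+\sum_{k\notin S}h_1^k(x^k)\,u_k^{1/a_k-2}\pmod{K_S},
\]
and the right-hand side lies in $K_S$ only if $c$ and all $h_1^k$ vanish. Since
$a_k\ne1$, part (i) follows from \eqref{locchar} and Lemma~\ref{char}(b),(c).

For (ii), let $\omega$ be a law on $\E'_S$. After subtracting the local laws
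given by (i) we may assume that $\omega=d\eta$ on $\E_S$. Write
$\partial_\alpha=\partial/\partial q^\alpha$. The forms $\partial_\alpha\eta$ are
closed, so $\partial_\alpha\eta=d\phi_\alpha$ by Corollary~\ref{two}, and we can
take all but finitely many $\phi_\alpha$ to be zero. The functions
$\Lambda_{\alpha\beta}=\frac12(\partial_\beta\phi_\alpha-\partial_\alpha\phi_\beta)$
are annihilated by $d$, so they are constants. The Poincar\'e lemma in the
$q^\alpha$ gives
$\phi_\alpha=\sum_\beta\Lambda_{\alpha\beta}q^\beta+\partial_\alpha\phi$.

The form $\eta-d\phi-\sum\Lambda_{\alpha\beta}q^\alpha dq^\beta$ is then
annihilated by all $\partial_\alpha$, so it is defined on $\E'_S$. Its
differential is $\omega-\omega_\Lambda$. Uniqueness of $c$ and $h_k$ follows from
(i), and that of $\Lambda$ from Proposition~\ref{p2}.
\end{proof}

\section{Closing remarks}

In the nonresonant case the three expansions of the Lax pair leave nothing
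further to adjoin: by Corollary~\ref{two}, every two-component conservation law
on $\hE$ already has a potential there. It was suggested in \cite{KSM} that
nonlocal symmetries and shadows acting on $\omega_0$ would produce many more
three-component laws. By Proposition~\ref{p3}, on $\hE$ they produce only
multiples of $\omega_0$, up to trivial laws. The infinitely many three-component
laws in the covering of \cite{KSM} are the products $\omega_\Lambda$.

None of the lines $2a_k=M$, $M=1,2,\dots$, can be dropped from the definition of
nonresonance. On such a line $\gamma^k_M$ is the residue of $g^2\,ds$ at $s=0$,
which is a nonzero constant whenever $2a_i$ is not an integer. The proofs of
Lemmas~\ref{eta} and~\ref{char}(c) do not use nonresonance, and they show that
$\omega_0$ is then trivial on $\E_{\{k\}}$.

We have not determined all conservation laws on these lines, which contain eight
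of the ten special cases of \cite{K1,K2}. Proposition~\ref{p2} and the order
bound of Lemma~\ref{ord} do hold there.

\end{document}
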